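\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bv}{\mathbf v}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The BO-ZK equation below $H^{1/2}$]{The IVP for the Benjamin-Ono-Zakharov-Kuznetsov equation below $H^{1/2}$ and in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equation $u_t+\mathcal Hu_{xx}+u_{xyy}+uu_x=0$ is locally well-posed in $H^s(\R^2)$ for $s>7/15$. The best range known before was $s>19/16$. The proof also covers the opposite sign of the Hilbert transform term, for which the conserved quantities are coercive. In that case it gives global well-posedness in the energy space for data of any size.
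\end{abstract}
\maketitle

\section{Introduction}

The Benjamin-Ono (BO) equation $u_t+\mathcal H\partial_x^2u+uu_x=0$ describes long internal waves in a deep fluid. Adding transverse dispersion of Zakharov-Kuznetsov type leads to the BO-ZK equation \cite{Jorge,Latorre}. We consider the initial-value problem (IVP)
\begin{equation}\label{bozk}
\begin{cases}
u_t+\alpha\mathcal H\partial_x^2u+u_{xyy}+uu_x=0,\qquad (x,y)\in\R^2,\\
u(0)=\phi,
\end{cases}
\end{equation}
where $u$ is real, $\alpha=\pm1$, and $\mathcal H$ is the Hilbert transform in $x$, with symbol $-i\,\mathrm{sgn}\,\xi$. Well-posedness means existence, uniqueness, persistence and continuous dependence.

Both signs occur in the literature. Smooth solutions conserve $\int u^2$ and
$$
\mathcal E(u)=\int_{\R^2}\Big(u_y^2-\alpha|D_x^{1/2}u|^2-\frac{u^3}3\Big)dxdy .
$$
For $\alpha=1$ the quadratic part of $\mathcal E$ is indefinite. For $\alpha=-1$ it is positive, and the energy space is $E^{1/2}$, where
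$$
\|f\|_{E^s}=\|(\jp\xi+\eta^2)^s\hat f(\xi,\eta)\|_{L^2}.
$$
Solitary waves and their stability in this space were studied in \cite{EP1,EPB}.

Let us review the earlier work on \eqref{bozk}. The flow map is not $C^2$ in Sobolev spaces \cite{EP2,RV}, so Picard iteration does not apply. Cunha and Pastor \cite{CP1} obtained the following by parabolic regularization. The argument uses only the skew-adjointness of the linear part, so it covers both signs.

\medskip
\noindent{\bf Theorem A.} {\em The IVP \eqref{bozk} is locally well-posed in $H^s(\R^2)$ for $s>2$.}
\medskip

For $\alpha=1$, the same authors \cite{CP2} reached $s>11/8$ by the method of Koch and Tzvetkov \cite{KT}. Nascimento lowered the index to $s>5/4$ in \cite{N1}, and recently to $s>19/16$ in \cite{N2}. For $\alpha=-1$, Ribaud and Vento \cite{RV} proved local well-posedness in $E^s$ for $s>5/4$. They reached the energy space only after replacing the dispersion $D_x\partial_x$ by $D_x^a\partial_x$ with $a>8/5$.

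Our results are the following. The space $X_T$, defined in Section \ref{sec2}, depends on an auxiliary index $s_0$.

\begin{theorem}\label{th1}
Let $\alpha=1$ and $s>7/15$. Fix $s_0\in(7/15,1/2)$ with $s_0\le s$. For every $R>0$ there is $T\ge c_{s,s_0}(1+R)^{-8}$ such that, for each $\phi\in H^s(\R^2)$ with $\|\phi\|_{H^{s_0}}\le R$, the IVP \eqref{bozk} has a unique solution
$$
u\in C([0,T];H^s(\R^2))\cap X_T .
$$
On this set of data, the map $\phi\mapsto u$ is continuous from $H^s$ to $C([0,T];H^s)$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\alpha=-1$.
\begin{itemize}
\item[(i)] Theorem \ref{th1} holds with $(E^s,E^{s_0})$ in place of $(H^s,H^{s_0})$. It also holds with $(H^s,E^{s_0})$ if $s\ge2s_0$. Thus \eqref{bozk} is locally well-posed in $E^s$ for $s>7/15$ and in $H^s$ for $s>14/15$.
\item[(ii)] The IVP \eqref{bozk} is globally well-posed in $E^s$ for $s\ge1/2$, in particular in the energy space, and in $H^s$ for $s\ge1$.
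\end{itemize}
\end{theorem}

As in \cite{KT,IKT,RV}, we compare the solution with free waves on short time intervals. Our intervals depend on the solution, as in \cite{Ta}, and we count them by a $2$-variation norm (see \cite{HHK}). The worst resonances occur where $|\xi|\sim\eta^2\sim H$. The main point is that about $H^{1/4}$ intervals suffice there, whereas \cite{CP2,RV} use $H$ intervals. Two estimates are involved.

The first is a trilinear estimate of nonlinear Loomis-Whitney type \cite{BCW,BHT}, a tool that Kinoshita \cite{Ki} applied to the ZK equation. We show that when transversality fails at a resonance, it fails only to first order. This controls the energy, and also differences of solutions, which we measure with $-1/2$ derivatives in $x$ as is done for BO in \cite{IT1}.

The second is a bilinear $L^2$ estimate for nonlinear solutions on the whole time interval. It plays the role of the interaction Morawetz estimates of \cite{PV,IT2}. We deduce it from bounds for the mass along curves in space-time. As in \cite{N2}, the two components of the group velocity are used in complementary regions.

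\begin{remark}
We do not claim that $7/15$ is optimal, and we do not obtain global solutions for $\alpha=1$. Our method treats interactions of comparable frequencies as perturbations, and for this reason it cannot go below $s=1/4$. Indeed, let $\alpha=1$ and let $\hat\phi$ be the indicator of two $c\times cN^{-1/2}$ rectangles centered at $\pm(N,\sqrt{N/3})$. Two frequencies of the first rectangle with sum $(\xi,\eta)$ have resonance function $\xi(2\xi-3\eta^2)/4+O(c^2)$. This is small on a fraction $\sim1/N$ of the sums, so the second Picard iterate has $H^s$ norm $\gtrsim N^{1/4-s}\|\phi\|_{H^s}^2$.
\end{remark}

Section \ref{sec2} contains the notation and all the estimates, for both signs. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec3} and \ref{sec4}.

\section{Notation and Preliminary Results}\label{sec2}

\subsection{Notation and function spaces}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^2)$, and $\wedge$ for the determinant of two plane vectors. For $\zeta=(\xi,\eta)$ put
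$$
\omega(\zeta)=\xi\eta^2-\alpha\xi|\xi|,\qquad U(t)=e^{it\omega(D)},\qquad \cL=\partial_t-i\omega(D),\qquad h(\zeta)=\jp\xi+\eta^2 .
$$
Let $\rho=\jp\zeta$ if $\alpha=1$, and $\rho=h$ if $\alpha=-1$. In both cases $h^{1/2}\le\jp\zeta\lesssim\rho\lesssim h$. Throughout,
$$
0<T\le1,\qquad s_0=\tfrac12-\delta,\qquad 0<\delta<\tfrac1{30}.
$$
An exponent $p\in(2,3)$ will be taken close to $2$. The symbol $H^{0+}$ stands for $H^\varepsilon$, where $\varepsilon>0$ can be made as small as we wish by this choice.

The number of time intervals allowed at frequency $\zeta$ is
$$
K(\zeta)=h^{1+\delta}(|\eta|+h^{1/3})^{-3/2}=h^{1/2+\delta}(1+|\eta|h^{-1/3})^{-3/2}.
$$
It satisfies
\begin{equation}\label{Ksize}
h^{1/4+\delta}\lesssim K\lesssim h^{1/4+\delta}+\jp\xi^{1/2+\delta}.
\end{equation}
A \emph{block} is a set $B=\{2^j\le\jp\xi<2^{j+1},\ 2^k\le\jp\eta<2^{k+1}\}$ with $j,k\ge0$. We put $f_B=1_B(D)f$ and $K_B=1+\sup_BK$. For an interval $I$ and $q\in\{2,p\}$, let
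$$
[f]_{q,I}^q=\sup_{t_0<\dots<t_n\text{ in }I}\ \sum_j\|U(-t_{j+1})f(t_{j+1})-U(-t_j)f(t_j)\|^q .
$$
Set $[f]_q=[f]_{q,[0,T]}$ and
$$
\|f\|_{V^q(I)}=\sup_I\|f(t)\|+[f]_{q,I},\qquad
\|f\|_{Z^q}=\sup_{[0,T]}\|f(t)\|+\sup_BK_B^{-1/q}[f_B]_q .
$$
Bounded Fourier multipliers act boundedly on these spaces, and $\|f\|_{Z^p}\lesssim\|f\|_{Z^2}$. For a weight $W$ we put $\|f\|_{X_T^W}=\|W(D)f\|_{Z^2}$. The space $X_T$ consists of the $f\in C([0,T];L^2)$ for which this norm, with $W=\rho^{s_0}$, is finite.

We use three elementary facts. Intervals may be open, closed, half-open or points.
\begin{itemize}
\item[(V1)] If $[f]_q^q\le n\varepsilon^q$, then $[0,T]$ splits into at most $n+1$ intervals with $[f]_{q,I}\le\varepsilon$.
\item[(V2)] If $[0,T]$ is split into $n$ intervals $I$, then $[f]_q^q\lesssim n\max_I\|f\|_{V^q(I)}^q$.
\item[(V3)] If $\sup\|f(t)\|\le1$ and $[f]_2^2\le n$ with $n\ge1$, then $f=\sum_{k\ge0}f_k$, where $f_k$ is a free wave of norm $O(2^{-k})$ on each of $O(4^kn)$ intervals.
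\end{itemize}
For (V1), take the level sets of the integer part of $\varepsilon^{-q}[f]^q_{q,[0,t]}$. For (V3), apply this with $\varepsilon=2^{-k}$, freeze $U(-t)f(t)$ on each interval, and take consecutive differences.

\begin{lemma}\label{str}
We have $\|U(t)\phi\|_{L^{16/3}_tL^4_{xy}}\lesssim\|\phi\|$. Moreover, for $R\ge1$,
\begin{equation}\label{square}
\|1_{\rho\ge R}(D)(u^2)\|_{L^2_TL^2}\lesssim R^{1/8-s_0}\|u\|_{X_T}^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first bound is standard (compare \cite{EP1,RV}). After integration in $\eta$, the kernel of $U(1)$ is a combination of the integrals $\int_0^\infty\xi^{-1/2}e^{\pm i\Phi}d\xi$, where $\Phi=x\xi-\alpha\xi^2-y^2/(4\xi)$. The function $\Phi''$ is monotone, and $|\Phi'''|\gtrsim1/\xi$ wherever $|\Phi''|\le1$. By van der Corput's lemma, the range $\xi\sim2^j\ge1$ contributes $O(2^{-j/6})$. Scaling gives $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-3/4}$, and the $TT^*$ argument applies.

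By (V3) and \eqref{Ksize}, $\|f_B\|_{L^4_TL^4}\lesssim K_B^{3/16}\|f_B\|_{Z^2}$ and $K^{3/16}\lesssim\rho^{1/9}$. Summing over blocks gives $\|1_{\rho\gtrsim R}(D)u\|_{L^4_TL^4}\lesssim R^{1/8-s_0}\|u\|_{X_T}$. One factor in \eqref{square} has $\rho\gtrsim R$, so \eqref{square} follows.
\end{proof}

\begin{lemma}\label{mono}
Let $S(t)$ be a monotone family of self-adjoint operators with $0\le S(t)\le1$, and let $f$ be as in {\rm(V3)}. Then $[U(t)S(t)U(-t)f]_p^p\lesssim n$.
\end{lemma}
\begin{proof}
The increments $S_j$ of $S$ along a partition satisfy $\sum\|S_j\phi\|^2\le\sum|(S_j\phi,\phi)|\le\|\phi\|^2$. By (V2), the term $f_k$ contributes $O((4^kn)^{1/p}2^{-k})$ to the $p$-variation. This is summable because $p>2$.
\end{proof}

The next lemma is a continuous version of Mirsky's argument on chains and antichains \cite{Mi}. Call a plane curve \emph{ascending} if both coordinates are nondecreasing along it. Call it \emph{descending} if the first is nondecreasing and the second is nonincreasing.

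\begin{lemma}\label{cross}
Let $F_1,F_2\ge0$ be Lipschitz on a compact rectangle with sides parallel to the axes. Suppose that the arclength integrals of $F_1$ on descending curves are at most $A_1$, and those of $F_2$ on ascending curves are at most $A_2$. Then $\iint F_1F_2\le A_1A_2$.
\end{lemma}
\begin{proof}
By approximation we may assume $F_2>0$. Let $\Phi(z)$ be the supremum of the integrals of $F_2$ over ascending curves from the lower left corner to $z$. It is strictly increasing in each variable. It is Lipschitz, as one sees by taking the coordinatewise minimum of a curve ending at $z$ with a point $z'\le z$. Extending a curve by a segment gives $|\nabla\Phi|\ge F_2$ a.e. The level sets of $\Phi$ are descending curves, so the coarea formula gives $\iint F_1|\nabla\Phi|\le A_1\max\Phi\le A_1A_2$.
\end{proof}

\subsection{Trilinear estimates}
A \emph{triple} consists of three frequencies with $\zeta_1+\zeta_2+\zeta_3=0$. Null sets of triples are ignored. The \emph{low frequency} $\zeta_0=(\xi_0,\eta_0)$ is the one with the least $|\xi_j|$. We put
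\begin{gather*}
M=|\xi_0|,\qquad \mu=|\eta_0|,\qquad h_0=h(\zeta_0),\qquad\rho_0=\rho(\zeta_0),\qquad N=\max|\xi_j|,\\
H=N+\max\eta_j^2,\qquad d=M+N\mu H^{-1/2},\qquad\lambda=H^{1/3}+\max|\eta_j|,\qquad\vartheta=\lambda H^{-1/2}.
\end{gather*}
Note that $d\lesssim N$. If $H\ge1$, then $H\sim\max h(\zeta_j)$ and $\vartheta\lesssim1$. Define
$$
\Omega=\sum_j\omega(\zeta_j),\qquad J=(\nabla\omega(\zeta_1)-\nabla\omega(\zeta_3))\wedge(\nabla\omega(\zeta_2)-\nabla\omega(\zeta_3)).
$$
The quantity $|J|$ is symmetric in the three frequencies. Let $G_j$ be the Jacobian of $(\Omega,J)$ with respect to one of the other two frequencies when $\zeta_j$ is held fixed. Only $|G_j|$ matters.

\begin{lemma}\label{geo}
Every triple is of at least one of the following types (nonresonant, transversal, fold):
\begin{itemize}
\item[(N)] $|\Omega|\gtrsim dH$;
\item[(T)] $|J|\gtrsim dH^{3/2}$;
\item[(F)] $\max|G_j|\gtrsim dH^2$, $N\sim H$, $\mu\sim dH^{-1/2}$, $\rho_0\gtrsim d$, and the two frequencies other than $\zeta_0$ have $|\eta_j|\sim H^{1/2}$.
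\end{itemize}
If $d\gg M$, then {\rm(T)} holds unless $\alpha=-1$ and $\max|\eta_j|\sim H^{1/2}$.
\end{lemma}
\begin{proof}
Up to order and a common sign, the triple is $(\zeta_+,-\zeta_-,-\zeta_0)$, where $\zeta_0=(a,b)$, $\zeta_\pm=\zeta\pm\zeta_0/2$ and $0<a\le\xi_-$. With $e=\alpha$, a computation gives
\begin{align*}
\Omega&=a(\eta^2-\tfrac34b^2)+2b\xi\eta-ea(2\xi-a),\\
J&=\nabla_\zeta\Omega\wedge\nabla_{\zeta_0}\Omega
=2(b\xi-a\eta)(\eta^2+\tfrac34b^2)+e\big(4b\xi(\xi-a)+3a^2b-4a^2\eta\big).
\end{align*}
In particular $J=2b\xi(\eta^2+\frac34b^2+2\alpha\xi)+O(MH^{3/2})$. This proves the last assertion.

Now divide the first coordinates by $N$ and the second ones by $H^{1/2}$. This divides $\Omega$, $J$, $G_j$ by $NH$, $NH^{3/2}$, $NH^2$. The formulas remain valid with $e=\alpha N/H$, and
$$
\xi_+=1,\qquad |e|+\max\eta_j^2=1,\qquad \kappa:=a+|b|=d/N .
$$
If the lemma fails, there is a convergent sequence of normalized triples and parameters $e$ such that $\Omega/\kappa\to0$, $J/\kappa\to0$, and (F) does not hold uniformly along any subsequence. We rule this out by examining the limit.

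\smallskip
\noindent{\bf Case 1: $a>0$ in the limit.} Here $\Omega=J=0$. It suffices to show that $e$, all $\eta_j$, and some $G_j$ are nonzero. If $\eta_-=0$, then $\Omega=\xi_-(b^2-2ea)$ and $J=4eb\xi_-\xi_+$. This forces $e=b=0$, contrary to the normalization. So we may put $r=a/\xi_-\in(0,1]$, $k=b/\eta_-$ and
$$
l_1=1+2k,\qquad l_2=k(2+k),\qquad m_1=1+k+r,\qquad m_2=r+rk+k .
$$
In the variables $(\zeta_-,\zeta_0)$ we have $\Omega=\eta_-^2(l_2\xi_-+l_1a)-2ea\xi_-$. On $\{\Omega=0\}$ this gives
$$
\nabla_{\zeta_-}\Omega=(-\eta_-^2rl_1,\,2\xi_-\eta_-m_2),\qquad
\nabla_{\zeta_0}\Omega=(-\eta_-^2l_2/r,\,2\xi_-\eta_-m_1),
$$
and hence
$$
J=-2\xi_-\eta_-^3r^{-1}P(r,k),\qquad P=r^2l_1m_1-l_2m_2 .
$$
Thus $P=0$. Since $P(r,0)=r^2(1+r)$ and $P(r,-1)=-1-r^3$, no $\eta_j$ vanishes. If $e=0$, the first formula for $J$ gives $k=r$, and then $\Omega>0$. So $e\ne0$.

The Jacobians with $\zeta_0$ or $\zeta_-$ fixed are the derivatives of $J$ along the two gradients above, rotated by a right angle. These directions are tangent to $\{\Omega=0\}$. The two Jacobians are therefore nonzero multiples of
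$$
Q_1=2m_2P_r+kl_1P_k,\qquad Q_2=2rm_1P_r+l_2P_k .
$$
When $P=0$, this linear system in $(P_r,P_k)$ has determinant $2rl_1m_1(r-k)$.

Suppose $r<1$. The values
$$
P(r,-\tfrac12)=\tfrac38(r-1),\quad P(r,-1-r)=(r^2-1)(1+r+r^2),\quad P(r,r)=3r^2(r^2-1)
$$
are negative, so the determinant is nonzero. The cubic $P(r,\cdot)$ has signs $+,-,+,-$ at $-\infty,-\frac12,0,+\infty$, so its roots are simple. Hence $(Q_1,Q_2)\ne0$.

If $r=1$, then $P=(1-k)(1+2k)(2+k)$. We find $Q_1=63$ at $k=1$, $Q_1=-36$ at $k=-2$, and $Q_2=-9/4$ at $k=-1/2$.

\smallskip
\noindent{\bf Case 2: $a=0$ and $b\ne0$ in the limit.} Then $\xi=1$, and $\Omega=J=0$ gives $\eta=0$ and $e=-3b^2/8$. So $\alpha=-1$ and, in the original variables, $\rho_0\ge\mu^2\sim H$. Also $\nabla_\zeta\Omega\wedge\nabla_\zeta J=-8eb^2\ne0$. Thus (F) holds.

\smallskip
\noindent{\bf Case 3: $\kappa\to0$.} We may assume $\zeta_0/\kappa\to\bar\zeta=(\bar a,\bar b)\ne0$. The parts of $\Omega$ and $J$ that are linear in $\zeta_0$ are
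$$
\bar\Omega=a(\eta^2-2e\xi)+2b\xi\eta,\qquad
\bar J=\nabla_\zeta\bar\Omega\wedge\nabla_{\zeta_0}\bar\Omega=-2a\eta^3+2b\xi(\eta^2+2e\xi).
$$
Both vanish at $(\zeta,\bar\zeta)$, where $\xi=1$. Hence $3\eta^4=4e^2$, and it follows that $e,\eta,\bar a,\bar b$ are all nonzero. This gives everything in (F) except the bound on $G_j$.

The Jacobians with $\zeta_\mp$ fixed are computed with the gradients $\frac12\nabla_\zeta\pm\nabla_{\zeta_0}$. Their difference, divided by $\kappa$, tends to
$$
\nabla_\zeta\bar\Omega\wedge\nabla_{\zeta_0}\bar J+\nabla_{\zeta_0}\bar\Omega\wedge\nabla_\zeta\bar J .
$$
The vectors $\nabla_{\zeta_0}\bar\Omega\ne0$ and $\nabla_{\zeta_0}\bar J$ are orthogonal to $\bar\zeta$. So is $\nabla_\zeta\bar\Omega$, because $\bar J=0$. The first term therefore vanishes. The second is a nonzero multiple of $\bar\zeta\cdot\nabla_\zeta\bar J=12\bar b^2\eta\ne0$, where we used $\bar\Omega=0$. Thus $\max|G_j|\gtrsim\kappa$, and (F) holds.
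\end{proof}

The first bound below is a global nonlinear Loomis-Whitney inequality. Much more general algebraic versions are in \cite{Du}. We give a direct proof by a double Cauchy-Schwarz argument, in the spirit of \cite{KS}.

\begin{lemma}\label{LW}
Let $f_j=f_j(\zeta_j)\ge0$ with $\|f_j\|=1$, and let $\tau\in\R$ and $L,G>0$. Integrating over triples,
$$
\int_{|\Omega-\tau|\le L}|J|^{1/2}f_1f_2f_3\lesssim L,\qquad
\int_{|\Omega-\tau|\le L,\ \max|G_j|\ge G}f_1f_2f_3\lesssim L^{3/4}G^{-1/4}.
$$
\end{lemma}
\begin{proof}
All maps $\R^2\to\R^2$ in this proof are piecewise polynomial of bounded degree. By B\'ezout's theorem each value has boundedly many regular preimages, so the area formula applies with bounded multiplicity.

Put $Y_i=\nabla\omega(\zeta_3)-\nabla\omega(\zeta_i)$. By Cauchy-Schwarz in $\zeta_3$, the square of the first integral is at most
$$
\int f_1(\zeta_1)f_2(\zeta_2)f_1(\zeta_1')f_2(\zeta_2')\,|Y_1\wedge Y_2|^{1/2}|Y_1'\wedge Y_2'|^{1/2}.
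$$
Here we integrate over pairs of triples with the same $\zeta_3$ and with $|\Omega-\tau|,|\Omega'-\tau|\le L$. Pl\"ucker's identity gives
$$
|Y_1\wedge Y_2||Y_1'\wedge Y_2'|\le|Y_1\wedge Y_1'||Y_2\wedge Y_2'|+|Y_1\wedge Y_2'||Y_2\wedge Y_1'| .
$$
By Cauchy-Schwarz again, it suffices to bound $\int f_i(\zeta_i)^2f_j(\zeta_j')^2|Y_{3-i}\wedge Y'_{3-j}|$ for $i,j\in\{1,2\}$. For fixed $\zeta_i,\zeta_j'$, the last factor is the Jacobian of $\zeta_3\mapsto(\Omega,\Omega')$. So each of these integrals is $O(L^2)$.

In the second integral, the region $|J|\ge\kappa$ contributes $O(L\kappa^{-1/2})$. For fixed $\zeta_j$, the set where $|\Omega-\tau|\le L$, $|J|\le\kappa$ and $|G_j|\ge G$ has area $O(L\kappa/G)$. By Cauchy-Schwarz it contributes $O((L\kappa/G)^{1/2})$. Take $\kappa=(LG)^{1/2}$.
\end{proof}

For a measurable function $m$ on triples, let $\Lambda_m(u_1,u_2,u_3)=\int m\prod_j\hat u_j(t,\zeta_j)$.

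\begin{lemma}\label{short}
Let $|m|\le1$ be supported on triples of one type, with $H\ge1$ and $d$ of fixed dyadic sizes. Let $1\lesssim L\lesssim H$ and $|I|\lesssim1/L$. Then
$$
\Big|\int_I\Lambda_m(u_1,u_2,u_3)\,dt\Big|\lesssim H^{0+}A\prod_j\|u_j\|_{V^p(I)},
$$
where, according to the type, $A$ equals
$$
A_{\rm N}=(dH)^{-1/2}L^{-1/8},\qquad A_{\rm T}=d^{-1/2}H^{-3/4}\lesssim A_{\rm N},\qquad A_{\rm F}=(dH^2L)^{-1/4}.
$$
\end{lemma}
\begin{proof}
Normalize the three norms to be $1$, and put $g_j=1_IU(-t)u_j$. Summing along arithmetic progressions gives $\int\|g_j(t+t')-g_j(t)\|^pdt\lesssim|t'|$. Hence the part of $g_j$ with time frequency $|\tau|\gtrsim R\ge1$ has $L^2$ norm $O(R^{-1/p})$. Also $\|g_j\|_{L^2_tL^2}\lesssim L^{-1/2}$.

At a fixed time, $|\Lambda_m|\lesssim H^{3/4}\prod\|u_j\|$. So we may remove the time frequencies $|\tau|\gtrsim H^{10}$ from each $g_j$ by a smooth cutoff, with an error $O(H^{-2})=O(A)$. Let $F_j(\tau_j,\zeta_j)$ be the modulus of the space-time Fourier transform of what remains. Then
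$$
\|(L+|\tau|)^{1/2}F_j\|_{L^2}+\|F_j\|_{L^1_\tau L^2_\zeta}\lesssim H^{0+}.
$$
Before this removal we insert a smooth time cutoff at scale $1/L$ that equals $1$ on $I$. It remains to estimate
$$
\int|m|\,L^{-1}\jp{\tau_0/L}^{-3}F_1F_2F_3,\qquad\tau_0=\Omega+\tau_1+\tau_2+\tau_3,
$$
integrated over triples and over $\tau_1,\tau_2,\tau_3$. For types (T) and (F), fix the $\tau_j$ and apply Lemma \ref{LW}.

For type (N), use $(dH)^{1/2}\lesssim\jp{\tau_0/L}^{1/2}\sum_{j=1}^3(L+|\tau_j|)^{1/2}$, discard $m$, and return to physical space. The factor $L^{-1}\jp{\tau_0/L}^{-2}$ becomes a multiple of $e^{-L|t|}$, whose $L^8_t$ norm is $O(L^{-1/8})$. Put the function carrying $(L+|\tau_j|)^{1/2}$ in $L^2_tL^2$, and the other two in $L^{16/3}_tL^4$ by Lemma \ref{str}.
\end{proof}

From now on, for a triple with $H\ge1$, we set
$$
L=H^{1+\delta}\lambda^{-3/2}=H^{1/4+\delta}\vartheta^{-3/2},\qquad \Theta=1+L^{-1}\max_jK(\zeta_j).
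$$

\begin{lemma}\label{theta}
Two of the numbers $K(\zeta_j)$ are $O(L)$, and $K(\zeta_j)\gtrsim L$ if $h(\zeta_j)\sim H$. Moreover $L\Theta\lesssim H^{1/2+\delta}$ and $\Theta\lesssim h_0^{1/4}$. For type {\rm(F)},
$$
L\sim H^{1/4+\delta},\qquad h_0\lesssim\jp d,\qquad \Theta\lesssim\min\{(H/d)^{1/2},\,1+d^{1/2}H^{-1/4}\}.
$$
\end{lemma}
\begin{proof}
We have $K(\zeta_j)\lesssim H^{1+\delta}(|\eta_j|+H^{1/3})^{-3/2}$, with equivalence if $h(\zeta_j)\sim H$. The two largest $|\eta_j|$ are comparable. This proves the first sentence and the bound on $L\Theta$.

Next, $K(\zeta_0)\le h_0^{1/2+\delta}\lesssim h_0^{1/4}L$. If $\mu\ll\lambda$, the other two $K(\zeta_j)$ are $O(L)$. If $\mu\sim\lambda$, then $\Theta\lesssim\lambda^{3/2}H^{-1/2}\lesssim\lambda^{1/2}\lesssim h_0^{1/4}$.

For type (F), we have $\mu^2\lesssim d$, and only $K(\zeta_0)$ can be much larger than $L$. If $d\le1$ it is $O(1)$. Otherwise use $K(\zeta_0)\le\min\{h_0^{1+\delta}\mu^{-3/2},h_0^{1/2+\delta}\}$.
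\end{proof}

Put $\fm=1$ for $H<1$, and
$$
\fm=H^\delta\min\{N,\jp d^{1/2}\}+\vartheta\,d\,\rho_0^{-s_0}\qquad\text{for }H\ge1 .
$$

\begin{proposition}\label{tri}
There are $p>2$ and $\nu>0$ such that, if $|m|\le\fm$, then
$$
\Big|\int_0^T\Lambda_m(u_1,u_2,u_3)\,dt\Big|\lesssim\prod_j\|u_j\|_{Z^p}.
$$
If $m$ is supported in $H\gtrsim R\ge1$, the right side may be multiplied by $R^{-\nu}$.
\end{proposition}
\begin{proof}
Bounded $H$ is handled by Cauchy-Schwarz. We fix a large dyadic size of $H$ and prove the bound with a negative power of $H$.

Consider first the region $d\le\min\{1,H^{-3/10}\jp N^{1/2}\}$. There $\fm\lesssim H^\delta\min\{1,N\}$. If the frequency with the largest $|\xi_j|$ is fixed, then $\zeta_0$ lies in a set of area $O(H^{-1/10}\jp N/N)$. Cauchy-Schwarz gives the bound $H^{\delta-1/20}$.

Split the rest into $H^{0+}$ pieces by fixing the three blocks, the size of $d$, and the type. We choose type (T) whenever it applies. Normalize $\|u_j\|_{Z^p}=1$. By (V1) and Lemma \ref{theta}, there are $O(L)$ intervals of length at most $1/L$ on which two of the localized functions have $V^p$ norm $O(1)$. By H\"older's inequality, the $V^p$ norms of the third add up to $O(L\Theta^{1/2})$. By Lemma \ref{short}, it suffices to bound $\fm\Gamma$ by a negative power of $H$, where $\Gamma=AL\Theta^{1/2}$.

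For types (N) and (T) we have $\Gamma\lesssim(dH)^{-1/2}(L\Theta)^{7/8}$. For type (F), Lemma \ref{theta} gives $\Gamma\lesssim d^{-1/2}H^{-1/16+3\delta/4}$. In all cases,
\begin{equation}\label{Gamma}
\Gamma\lesssim d^{-1/2}H^{-1/16+7\delta/8}.
\end{equation}

If $d\le1$, then $d\ge H^{-3/10}$ and $N\le H^{3/5}$. Type (F) is excluded, and $L\Theta\lesssim H^{1/3}$ by \eqref{Ksize}. So $\fm\Gamma\lesssim H^{\delta-7/120}$.

Let $d\ge1$. By \eqref{Gamma}, the first term of $\fm$ contributes $H^{-1/16+15\delta/8}$. This is a negative power because $\delta<1/30$. The same bound holds for the second term when $d\lesssim\rho_0$.

It remains to treat the second term when $d\gg\rho_0$. Then $d\gg M$, so $d\lesssim H^{1/2}\mu$. For type (T), use $d^{1/2}\rho_0^{-s_0}\lesssim H^{1/4+\delta/2}$ and $L\Theta^{1/2}\lesssim\vartheta^{-3/4}H^{3/8+\delta}$ to get
$$
\vartheta d\rho_0^{-s_0}\Gamma\lesssim H^{-1/8+3\delta/2}.
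$$
Otherwise, Lemma \ref{geo} shows that the type is (N), that $\alpha=-1$, and that $\vartheta\sim1$. Then $\rho_0=h_0$ and $d\lesssim(Hh_0)^{1/2}$, so
$$
d\rho_0^{-s_0}\Gamma\lesssim H^{-1/4}L^{7/8}h_0^{3/8-s_0}\lesssim H^{-1/32+7\delta/8}.
$$
Both exponents are negative.
\end{proof}

\subsection{Estimates for solutions}
Let $u,v\in X_T$ be real solutions of the equation in \eqref{bozk}, with norms at most a small constant $\gamma$. We treat two situations at once by writing
\begin{equation}\label{lin}
\cL w=-\partial_x\mathcal B(a,w).
\end{equation}
Here $\mathcal B$ is the bilinear multiplier with symbol $\beta(\zeta',\zeta)$, where $\zeta'$ is the frequency of $a$ and $\zeta$ that of $w$. We put $\zeta''=\zeta+\zeta'$.
\begin{itemize}
\item[(S1)] $a=w=u$, the weight is $W=\rho^s$ or $W=\jp\zeta^s$ with $s>0$, and $\beta$ is the indicator of $\{W(\zeta')<W(\zeta)\}$. Thus $\mathcal B(u,u)=u^2/2$.
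\item[(S2)] $a=(u+v)/2$, $w=u-v$, $W=\jp\xi^{-1/2}$, and $\beta=1$.
\end{itemize}
In both situations,
\begin{equation}\label{W}
|\partial_\xi W|\lesssim W/\jp\xi,\qquad|\partial_\eta W|\lesssim W|\eta|/h .
\end{equation}
The rest of this section proves the following.

\begin{proposition}\label{main}
Let $\gamma$ be small, depending on $W$ and $\delta$, and assume $\|w\|_{X_T^W}<\infty$. Then
\begin{equation}\label{apriori}
\|w\|_{X^W_T}\lesssim\|W(D)w(0)\|,
\end{equation}
and, for $R\ge1$,
\begin{equation}\label{tail}
\sup_t\|(1_{h\ge2R}W)(D)w(t)\|^2\le\|(1_{h\ge R}W)(D)w(0)\|^2+CR^{-\nu}\|W(D)w(0)\|^2 .
\end{equation}
\end{proposition}

Since \eqref{lin} is linear in $w$, we normalize $\|w\|_{X^W_T}=1$ in the lemmas below. Pieces of $w$ with bounded frequency support belong to $C^1([0,T];L^2)$, which justifies the identities we use.

Call the triple $(\zeta',\zeta,-\zeta'')$ \emph{$c$-separated} if $\zeta'$ is its low frequency, $d\le cN$, and $N\ge1/c$. Then $|\xi'|\le cN$ and $|\eta'|\le cH^{1/2}$. For small $c$ it follows that $\beta=1$. It also follows that $\jp\xi\sim N$, $h\sim H$ and $W\sim W(\zeta)$ on the segment from $\zeta$ to $\zeta''$.

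\begin{lemma}\label{nonsep}
Fix a small $c>0$. On triples that are not $c$-separated,
$$
\beta\,|\xi''|\,W(\zeta'')\lesssim_c\fm\,W(\zeta)\rho(\zeta')^{s_0}.
$$
\end{lemma}
\begin{proof}
We have $\beta W(\zeta'')\lesssim W(\zeta)$ in (S1). The same holds in (S2) if $N<1/c$ or if $\zeta'$ is low. If $N<1/c$, we use $N\lesssim\fm$. So let $N\ge1/c$.

If $\zeta'$ is low, then $d\sim N$. So $M\sim N$ or $\vartheta\sim1$, and in either case $N\rho_0^{-s_0}\lesssim\fm$.

If $\zeta'$ is not low, then $\rho(\zeta')\gtrsim N$. It suffices to show $\beta|\xi''|W(\zeta'')/W(\zeta)\lesssim(N\jp d)^{1/2}$. In (S2) the left side is $O((N\jp M)^{1/2})$. In (S1) we have $\beta|\xi''|\lesssim d$. Indeed, this is clear if $\zeta''$ is low, and if $\zeta$ is low and $d\le cN$ then $\beta=0$.
\end{proof}

\begin{lemma}\label{energy}
Let $R\ge1$. Let $\psi\in C^1([1,\infty))$ be real, vanish on $[1,R)$, and satisfy $|\psi(r)|+r|\psi'(r)|\lesssim1$. Put $\widetilde W=W\psi(h)$. Then
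$$
\|\widetilde W(D)w(t)\|^2\le\|\widetilde W(D)w(0)\|^2+C\gamma R^{-\nu}.
$$
\end{lemma}
\begin{proof}
By a limiting argument we may take $\psi$ compactly supported. The time derivative of the left side is a trilinear form in $(a,w,w)$, with symbol a constant times $\beta\xi''\widetilde W(\zeta'')^2$. On separated triples we symmetrize in $\zeta$ and $-\zeta''$. By \eqref{W}, the resulting symbol satisfies
$$
|\xi''\widetilde W(\zeta'')^2-\xi\widetilde W(\zeta)^2|\lesssim(M+\vartheta d)W(\zeta)W(\zeta'')\lesssim\fm\,\rho_0^{s_0}W(\zeta)W(\zeta'').
$$
On the other triples we use Lemma \ref{nonsep}. Now apply Proposition \ref{tri} on $[0,t]$.
\end{proof}

A \emph{cutoff of type} $(N_1,H_1,\Xi)$, with $N_1,H_1\ge1$ and $\Xi\gtrsim1$, is a real even $C^1$ symbol $\pi$ supported where $\jp\xi\sim N_1$ and $h\sim H_1$, such that
$$
|\pi|\lesssim1,\qquad|\partial_\xi\pi|\lesssim1/N_1,\qquad|\partial_\eta\pi|\lesssim\Xi|\eta|/H_1 .
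$$
On its support $W$ is comparable to a constant $W_1$. We call $f=W_1\pi(D)w$ a \emph{normalized piece} of $w$. It satisfies $\|f\|_{Z^2}\lesssim1$.

\begin{lemma}\label{piece}
There is a real function $b$ with $\|b\|_{L^\infty}\lesssim\gamma H_1^{3/4}$ such that
$$
\cL f+bf_x+\tfrac12b_xf=Q,\qquad\Big|\int_0^T(Q,z)\,dt\Big|\lesssim\gamma\,\Xi\,\|z\|_{Z^p}\quad\text{for all }z .
$$
\end{lemma}
\begin{proof}
Fix a small $c$. Let $\Pi$ be the indicator of $\{|\xi|\le cN_1,\ |\eta|\le cH_1^{1/2}\}$ if $N_1\ge1/c$, and let $\Pi=0$ otherwise. Put $b=\Pi(D)a$. The bound on $b$ is Bernstein's inequality. As a bilinear expression in $(a,w)$, $Q$ has the symbol
$$
-iW_1\big[\beta\,\xi''\pi(\zeta'')-(\xi+\xi'/2)\pi(\zeta)\Pi(\zeta')\big].
$$
On the part of its support where $\Pi(\zeta')=1$, the triple is $O(c)$-separated. There the bracket is $O(M+\Xi\vartheta d)=O(\Xi\fm\rho_0^{s_0})$. On the rest of its support the triple is not $c'$-separated, for some $c'\ll c$, and Lemma \ref{nonsep} applies. Proposition \ref{tri} concludes the proof.
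\end{proof}

We now bound the mass of $f$ along curves. Fix a coordinate $\theta\in\{x,y\}$. The group velocity in this direction is $\bv=-\partial_\xi\omega$ or $\bv=-\partial_\eta\omega$, respectively. Let $\chi$ be a real even Schwartz function with $\int\chi^2=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Put
$$
\chi_\ell=\ell^{1/2}\chi(\ell\,\cdot),\qquad\Phi_\ell(r)=\int_{-\infty}^r\chi_\ell^2,\qquad
n_f(t,r)=\int_{\{\theta=r\}}f(t)^2,\qquad n_f^\ell=\chi_\ell^2*n_f .
$$
Let $\Sigma_\ell$ be $\operatorname{supp}\pi$, thickened by $\ell$ in the variable dual to $\theta$.

Let $\Upsilon>0$. A compact Lipschitz path $(t(\sigma),r(\sigma))$ in $[0,T]\times\R$ is \emph{$(\ell,\Upsilon)$-transversal} if, for one choice of sign and a.e.\ $\sigma$,
$$
0\le t'\lesssim1/\Upsilon,\qquad \pm(t'\bv(\zeta)-r')\sim1\quad\text{for all }\zeta\in\Sigma_{3\ell}.
$$
For such a path put $\cD_\ell=\sup_{r_0}\int n_f^\ell(t(\sigma),r(\sigma)+r_0)\,d\sigma$.

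\begin{lemma}\label{trace}
Let $c>0$ be small.
\begin{itemize}
\item[(i)] Suppose either that $\theta=y$ and $\ell=cH_1^{1/3}$, or that $\theta=x$, $\ell=cN_1$, and $\Upsilon\gtrsim H_1$ is large. Then $\cD_\ell\lesssim\Xi\log(2H_1)$.
\item[(ii)] In situation {\rm(S1)} with $W=\rho^{s_0}$, suppose that $\theta=y$, $\Xi=1$ and $\ell=H_1^{1/2}$. Then $\cD_\ell\lesssim(1+H_1\Upsilon^{-1/2})\log(2H_1)$.
\end{itemize}
\end{lemma}
\begin{proof}
We may take $r_0=0$.

(i) If $\omega$ is a quadratic polynomial in the variable dual to $\theta$, then
\begin{equation}\label{comm}
i[\Phi_\ell(\theta),\omega(D)]=\chi_\ell(\theta)\,\bv(D)\,\chi_\ell(\theta).
\end{equation}
This applies when $\theta=y$. It also applies, on the frequencies that occur, when $\theta=x$ and $N_1$ is large, since these frequencies stay away from $\xi=0$. If $\theta=x$ and $N_1\lesssim1$, we run the argument with $\xi\eta^2$ in place of $\omega$. The difference is a bounded operator on these frequencies. So the change preserves transversality, alters $Z^q$ norms by bounded factors, and adds $O(1)$ to the integral of \eqref{flux} below.

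Evaluate $\Phi_\ell$ and $\chi_\ell$ at $\theta-r(\sigma)$, and $f$ at time $t(\sigma)$. By \eqref{comm} and Lemma \ref{piece},
\begin{equation}\label{flux}
\frac d{d\sigma}(\Phi_\ell f,f)=\big((t'\bv(D)-r')\chi_\ell f,\chi_\ell f\big)+t'\!\int(\partial_x\Phi_\ell)\,bf^2+2t'(Q,\Phi_\ell f).
\end{equation}
The first term on the right has a fixed sign and size $\|\chi_\ell f\|^2=n_f^\ell(t,r)$. The second vanishes if $\theta=y$, and is $O(\gamma\|\chi_\ell f\|^2)$ if $\theta=x$. Let $\sigma(t)$ be a monotone right inverse of $t(\sigma)$. Put $z(t)=\Phi_\ell(\theta-r(\sigma(t)))f(t)$, extended by zero outside the time range of the path. Integrating \eqref{flux} gives
$$
\int n_f^\ell\,d\sigma\lesssim1+\Xi\|z\|_{Z^p}.
$$

Let $\Pi$ be the Fourier projection onto $\Sigma_{2\ell}$. By \eqref{comm} and transversality, the operators $\Pi U(-t)\Phi_\ell(\theta-r)U(t)\Pi$ are monotone along the path, and they lie between $0$ and $1$. Lemma \ref{mono} gives $[\Phi_\ell f_B]_p^p\lesssim K_B$ for each block $B$. By the choice of $\ell$, we have $K\sim K_B$ on the Fourier support of $\Phi_\ell f_B$. Only $O(\log(2H_1))$ blocks meet $\operatorname{supp}\pi$. Hence $\|z\|_{Z^p}\lesssim\log(2H_1)$, which proves (i).

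(ii) Put $\ell_0=cH_1^{1/3}$. Since $\theta=y$, identity \eqref{flux} holds with $\cL f$ in place of $Q$. Subtracting the identities for $\ell$ and $\ell_0$ gives
$$
\int n_f^\ell\,d\sigma\lesssim1+\cD_{\ell_0}+\|\cL f\|_{L^2_TL^2}\,\|(\Phi_\ell-\Phi_{\ell_0})f\|_{L^2_tL^2}.
$$
We have $|\Phi_\ell-\Phi_{\ell_0}|^2\lesssim\jp{\ell_0\,\cdot}^{-2}*\chi_{\ell_0}^2$ and $dt\lesssim d\sigma/\Upsilon$. So the last norm is $O((\cD_{\ell_0}/(\ell_0\Upsilon))^{1/2})$. By \eqref{square}, $\|\cL f\|_{L^2_TL^2}\lesssim H_1^{9/8}\lesssim H_1\ell_0^{1/2}$. Now use (i).
\end{proof}

\begin{lemma}\label{var}
For every block $B$, we have $K_B^{-1/2}[W(D)w_B]_2\lesssim\sup_t\|W(D)w(t)\|+\gamma$.
\end{lemma}
\begin{proof}
Let $N_1,\lambda_1,H_1,W_1$ be the sizes of $\jp\xi,\jp\eta,h,W$ on $B$. Take a smooth dyadic partition of unity in $\jp\xi$ and $h$. Its members $\pi_2$ are cutoffs of types $(N_2,H_2,1)$. Fix a small $c$, and let $a^\flat$ be the sum of the $\pi_2(D)a$ with
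\begin{equation}\label{verylow}
N_2\le cN_1,\qquad H_2\le cH_1^{2/3}.
\end{equation}
Write $W_1\cL w_B=F_1+F_2+F_3$. Here $F_3$ is the contribution of $a^\flat$. The term $F_2$ is the contribution of $a-a^\flat$ on $c'$-separated triples, where $c'\ll c$. The term $F_1$ is the rest.

By (V2), it suffices to split $[0,T]$ into $O(K_B)$ intervals $I$ with $W_1[w_B]_{2,I}\lesssim\gamma$. By duality, this bound follows from
\begin{equation}\label{dual}
\Big|\int_I(F_i,z)\,dt\Big|\lesssim\gamma,\qquad i=1,2,3,
\end{equation}
for all $z=\sum_j1_{[t_j,t_{j+1})}U(t)z_j$ with $t_j\in I$ and $\sum\|z_j\|^2=1$. Such $z$ have $V^2$ norm $O(1)$. We may use a different partition for each $i$ and then take the common refinement.

\smallskip
\noindent{\bf The term $F_1$.} Lemma \ref{nonsep} and Proposition \ref{tri} give \eqref{dual} on every interval.

\smallskip
\noindent{\bf The term $F_2$.} Here $H\sim H_1$ and $h_0\gtrsim H^{2/3}$. Only $O(\log^2(2H))$ blocks of $a$ and $w$ occur. By (V1), there are $O(K_B)$ intervals of length at most $1/K_B$ on which, for each such block $B'$,
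$$
\gamma^{-1}\|\rho^{s_0}(D)a_{B'}\|_{V^2(I)}+\|W(D)w_{B'}\|_{V^2(I)}\lesssim H^{0+}(1+K_{B'}/K_B)^{1/2}.
$$
Fix the blocks, the size of $d$, and the type. By Lemma \ref{theta}, $K_B\gtrsim L$, and one of the two inputs has $K_{B'}\lesssim L$. Lemma \ref{short} therefore bounds the contribution to \eqref{dual} by $\gamma H^{0+}\mathcal C$, where
$$
\mathcal C=N\rho_0^{-s_0}A\,\Theta^{1/2}.
$$

For types (N) and (T), use $\Theta\lesssim\jp{\zeta_0}^{1/2}$ and $s_0>7/15$ to get
$$
\mathcal C\lesssim(N/d)^{1/2}H^{-1/32}\jp{\zeta_0}^{-13/60}.
$$
If $M\gtrsim H^{2/3}$, this is $O(H^{1/6-1/32-13/90})$. If $\mu\gtrsim H^{1/3}$, it is $O(H^{1/12-1/32-13/180})$.

For type (F), we have $\rho_0\gtrsim d\gtrsim H^{2/3}$ and $\Theta\lesssim d^{1/2}H^{-1/4}$. Hence
$$
\mathcal C\lesssim H^{5/16-\delta/4}d^{-s_0}\lesssim H^{-1/48+5\delta/12}.
$$
All three exponents are negative, so \eqref{dual} holds.

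\smallskip
\noindent{\bf The term $F_3$.} We claim that
\begin{equation}\label{F3}
\|F_3\|_{L^2_TL^2}\lesssim\gamma K_B .
\end{equation}
This gives $O(K_B)$ intervals with $\|F_3\|_{L^1_IL^2}\lesssim\gamma$, and hence \eqref{dual}.

We may assume that $N_1$ is large, since otherwise $a^\flat=0$. By \eqref{verylow}, $\beta=1$ in $F_3$. Thus $F_3$ is a sum of $H_1^{0+}$ terms, each of norm
$$
\lesssim\gamma N_1\rho_2^{-s_0}\|fg\|_{L^2_TL^2}.
$$
Here $g$ is the normalized piece of $u$ or $v$ with cutoff $\pi_2$ and weight $\rho^{s_0}$, and $\rho_2$ is the size of $\rho$ on $\operatorname{supp}\pi_2$. The function $f$ is a normalized piece of $w$, whose cutoff $\pi_1$ is chosen as follows.
\begin{itemize}
\item[(a)] If $\lambda_1\ge H_1^{1/3}$, then $\pi_1$ is supported where $|\xi|\sim N_1$, $|\eta|\sim\lambda_1$, and $\xi\eta$ has a fixed sign. Its type is $(N_1,H_1,H_1/\lambda_1^2)$. We take $\theta=y$, $\Upsilon=N_1\lambda_1$, $\ell_1\sim H_1^{1/3}$ and $\ell_2=H_2^{1/2}$.
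\item[(b)] If $\lambda_1<H_1^{1/3}$, then $N_1\sim H_1$, and $\pi_1$ is of type $(N_1,H_1,1)$ with support in $\eta^2\le|\xi|$. We take $\theta=x$, $\Upsilon=N_1$, $\ell_1\sim N_1$ and $\ell_2\sim N_2$.
\end{itemize}
The scales $\ell_1$ for $f$ and $\ell_2$ for $g$ are those of Lemma \ref{trace}.

In both cases, $\bv$ has size $\Upsilon$ and a fixed sign on the thickened support of $\pi_1$. We treat the positive sign, the other being symmetric. On the thickened support of $\pi_2$, \eqref{verylow} gives $|\bv|\ll\Upsilon$. Choose $\bv_0\sim\Upsilon$ between these two ranges, at distance $\sim\Upsilon$ from each. Use the coordinates $(\Upsilon t,\,r-\bv_0t)$, and parametrize curves by arclength in these coordinates. Then descending curves are transversal for $f$, and ascending curves are transversal for $g$. Lemmas \ref{cross} and \ref{trace} give, uniformly in $r_0$,
\begin{equation}\label{mor}
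\int_0^T\!\!\int_\R n_f^{\ell_1}(t,r)\,n_g^{\ell_2}(t,r+r_0)\,dr\,dt\lesssim\frac{H_1^{0+}}\Upsilon\times
\begin{cases}H_1\lambda_1^{-2}(H_1/N_1)^{1/2}&\text{in case (a)},\\1&\text{in case (b)}.\end{cases}
\end{equation}
In case (a) we used $H_2\Upsilon^{-1/2}\le(H_1/N_1)^{1/2}$.

The frequency of $g$ in the variable $\theta$ is $O(\ell_2)$. So $n_g\lesssim k*n_g$ with $k=\ell_2\jp{\ell_2\,\cdot}^{-2}$. Since $\ell_1\gtrsim\ell_2$, we also have $k\lesssim k*\chi_{\ell_1}^2*\chi_{\ell_2}^2$. Hence $\iint n_fn_g$ obeys the bound \eqref{mor}. Apply Bernstein's inequality to $g$ in the other variable. It bounds $\|fg\|_{L^2_TL^2}^2$ by $CN_2\iint n_fn_g$ in case (a), and by $CH_2^{1/2}\iint n_fn_g$ in case (b). Since $\rho_2\gtrsim N_2+H_2^{1/2}$, we obtain
$$
N_1\rho_2^{-s_0}\|fg\|_{L^2_TL^2}\lesssim H_1^{0+}\times
\begin{cases}N_2^\delta H_1\lambda_1^{-3/2}&\text{in case (a)},\\ H_2^{\delta/2}H_1^{1/2}&\text{in case (b)}.\end{cases}
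$$
By \eqref{verylow}, both are $O(H_1^{0+}H_1^{-\delta/3}K_B)$. This proves \eqref{F3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Undo the normalization. Lemma \ref{energy} with $\psi=1$ and Lemma \ref{var} give
$$
\|w\|_{X_T^W}^2\lesssim\|W(D)w(0)\|^2+\gamma\|w\|_{X_T^W}^2 .
$$
For small $\gamma$ this is \eqref{apriori}. Then \eqref{tail} follows from Lemma \ref{energy}, with $0\le\psi\le1$ and $\psi=1$ on $[2R,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

We allow both signs of $\alpha$. Let $W\gtrsim\rho^{s_0}$ be a weight as in (S1), and let $Y$ be the space with norm $\|W(D)\phi\|$. Theorem \ref{th1} is the case $\alpha=1$, $W=\jp\zeta^s$. We use the scaling symmetry
$$
u^\kappa(t,x,y)=\kappa u(\kappa^2t,\kappa x,\kappa^{1/2}y),\qquad0<\kappa\le1,
$$
for which
\begin{equation}\label{scale}
\|\rho^{s_0}(D)\phi^\kappa\|\le\kappa^{1/4}\|\rho^{s_0}(D)\phi\| .
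\end{equation}

\subsection{Uniqueness}
Put $\zeta^\kappa=(\kappa\xi,\kappa^{1/2}\eta)$ and $q=h(\zeta^\kappa)/h(\zeta)\in[\kappa,1]$. Then
$$
K(\zeta^\kappa)\ge q^{1/2+\delta}K(\zeta),\qquad\rho(\zeta^\kappa)\lesssim q^{1/2}\rho(\zeta).
$$
So scaling increases $\rho^{s_0}K^{-1/2}$ by a factor of at most $C\kappa^{-\delta}$. The preimage of a block meets $O(\log^2(2/\kappa))$ blocks. Therefore, with $T'=\min\{1,\kappa^{-2}T\}$,
$$
\|u^\kappa\|_{X_{T'}}\lesssim\kappa^{1/4-\delta}\log^2(2/\kappa)\,\|u\|_{X_T}.
$$

Let $u,v\in X_T$ be solutions with the same datum. For small $\kappa$, estimate \eqref{apriori} in situation (S2) applies to $u^\kappa$ and $v^\kappa$. It shows that $u=v$ on $[0,\min\{\kappa^2,T\}]$. Repeating the argument with the same $\kappa$ covers $[0,T]$.

\subsection{Existence}
The class $X_T$ is preserved by any fixed rescaling. By \eqref{scale} with $\kappa\sim(1+R)^{-4}$, it suffices to work on $[0,1]$ with $\|\rho^{s_0}(D)\phi\|\le\gamma_0$, where $\gamma_0$ is small. Scaling back gives $T=\kappa^2\sim(1+R)^{-8}$.

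First let $\phi\in H^\infty$. By Theorem A and the usual energy inequality, there is a solution that stays in $H^\infty$ for as long as its $H^3$ norm is bounded. The function $U(-t)u(t)$ is locally Lipschitz with values in every $H^k$. So $\|u\|_{X_T}$ is continuous in $T$, and it tends to $\|\rho^{s_0}(D)\phi\|$ as $T\to0$. Estimate \eqref{apriori} with the weight $\rho^{s_0}$ and a continuity argument give $\|u\|_{X_T}\lesssim\gamma_0$ for all $T\le1$ in the interval of existence. Estimate \eqref{apriori} with the weight $\jp\zeta^3$ then shows that $u$ exists on $[0,1]$. Using also the weight $W$, we have
\begin{equation}\label{bounds}
\|u\|_{X_1}\lesssim\gamma_0,\qquad\|u\|_{X_1^W}\lesssim\|\phi\|_Y .
\end{equation}

For general $\phi\in Y$, let $u_n$ be the solution with datum $\phi_n=1_{h\le n}(D)\phi$. Apply \eqref{apriori} in situation (S2) to the frequencies $h<2R$, and \eqref{tail} in situation (S1) to the others. For every $R\ge1$ this gives
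\begin{equation}\label{cauchy}
\sup_{[0,1]}\|u_n-u_m\|_Y\le C_R\|\phi_n-\phi_m\|+C\sum_{j\in\{n,m\}}\Big(\|1_{h\ge R}(D)\phi_j\|_Y+R^{-\nu/2}\|\phi_j\|_Y\Big).
\end{equation}
Since $(\phi_n)$ converges in $Y$, the sum tends to $0$ as $R\to\infty$, uniformly in $n$ and $m$. So $(u_n)$ converges in $C([0,1];Y)$, and its limit $u$ solves \eqref{bozk}. The variation norms are lower semicontinuous, so $u$ satisfies \eqref{bounds}.

\subsection{Continuous dependence}
Let $\phi_n\to\phi$ in $Y$, with all data in the small ball considered above. By \eqref{bounds}, Proposition \ref{main} applies to the corresponding solutions $u_n$ and $u$. So \eqref{cauchy} holds with $(u,\phi)$ in place of $(u_m,\phi_m)$. Letting $n\to\infty$ and then $R\to\infty$ gives $u_n\to u$ in $C([0,1];Y)$. This completes the proof of Theorem \ref{th1}.\qed

\section{Proof of Theorem \ref{th2}}\label{sec4}

Let $\alpha=-1$. Part (i) is the result of Section \ref{sec3} for $W=h^s$ with $s\ge s_0$, and for $W=\jp\zeta^s$ with $s\ge2s_0$.

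In part (ii) the data belong to $E^{1/2}$. The set $\{h\le R\}$ has area $O(R^{3/2})$. Bernstein's inequality and a dyadic sum give
$$
\|f\|_{L^3}\lesssim R^{1/4}\|f\|+R^{-1/4}\|f\|_{E^{1/2}},\qquad R\ge1 .
$$
Optimizing in $R$ yields $\|f\|_{L^3}^3\lesssim\|f\|^{3/2}\|f\|_{E^{1/2}}^{3/2}$. In particular $\mathcal E$ is continuous on $E^{1/2}$. Our solutions are limits of smooth ones in $C([0,T];E^{1/2})$, so they conserve $\|u\|$ and $\mathcal E(u)$. Consequently
$$
\|u(t)\|_{E^{1/2}}^2\lesssim\|\phi\|^2+|\mathcal E(\phi)|+\|\phi\|^{3/2}\|u(t)\|_{E^{1/2}}^{3/2},
$$
and $\|u(t)\|_{E^{1/2}}$ is bounded in terms of $\|\phi\|_{E^{1/2}}$.

The existence time in part (i) depends only on the $E^{s_0}$ norm, and $s_0<1/2$. So the local result can be iterated with a fixed time step. This gives existence, uniqueness and continuous dependence on every interval $[0,T]$. Negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$.\qed

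\end{document}
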